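# Non-isothermal general Ericksen–Leslie system: a short proof of global well-posedness

Claude

*Autonomous unpublished manuscript*

*Keywords:* Ericksen–Leslie system, nematic liquid crystals, global well-posedness, Besov spaces.

*MSC:* 35Q35, 35Q79, 76A15.

**Abstract.** We give a short proof of the theorem of De Anna and Liu on small global solutions of the non-isothermal Ericksen–Leslie system, with general Leslie stress and Oseen–Frank energy. The proof consists of an energy identity for the linearized system, a product rule, and a contraction. It recovers their spaces and bounds, uniformly in the viscosity. It also replaces their assumption of large viscosity by strict positivity of the viscous dissipation.

## 1. Introduction

This paper gives a simpler proof of the global well-posedness theorem of De Anna and Liu [3, Theorem 1.6] for nematic liquid crystals with variable temperature. References to [3] follow its arXiv version of October 2017.

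The continuum theory of nematics goes back to Ericksen [4] and Leslie [8]. In the isothermal case, Lin and Liu [9] and Wu, Xu and Liu [11] studied the general Leslie stress with a penalized constraint on the director. Wang, Zhang and Zhang [10] kept the exact constraint and obtained small global solutions in Sobolev spaces, for the one-constant energy and under Parodi's relation. Hieber, Li and Wilke [6] proved local well-posedness with anisotropic elasticity in bounded domains.

With thermal effects, Feireisl, Rocca and Schimperna [5] constructed weak solutions of a penalized model. Hieber and Prüss [7] obtained global strong solutions near equilibria, in bounded domains and with isotropic elasticity. The theorem of [3] treats the whole space, with general stress, general energy and temperature-dependent coefficients.

### 1.1. The equations of motion

Let $d\ge3$. The velocity $u$, pressure $\mathrm p$, temperature $\vartheta>0$ and director $n$ satisfy, on $\mathbb R_+\times\mathbb R^d$,

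$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla \mathrm p=\operatorname{div}(\sigma^E+\sigma^L),\qquad \operatorname{div}u=0,\\
g+h=(h\cdot n)\,n,\qquad |n|=1,\\
-\vartheta(\partial_t+u\cdot\nabla)\partial_\vartheta\mathcal F=\operatorname{div}\mathbf q+\sigma^L:D+g\cdot N .
\end{cases}\tag{1}
$$

We use the conventions $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}\sigma)_i=\partial_j\sigma_{ij}$. The symmetric and skew parts of $\nabla u$ are $D$ and $\Omega$, and

$$N=\partial_tn+u\cdot\nabla n-\Omega n,\qquad P_n=\mathrm{Id}-n\otimes n .$$

The free energy is $\mathcal F=-\vartheta\ln\vartheta+W$, where

$$2W=K_1|\nabla n|^2+K_2(\operatorname{div}n)^2+K_3|n\cdot\nabla n|^2+K_4\operatorname{tr}\{(\nabla n)^2\}.$$

The constitutive laws are

$$
\begin{gathered}
h=\partial_nW-\operatorname{div}\partial_{\nabla n}W,\qquad
\sigma^E=-(\nabla n)^{\mathsf T}\partial_{\nabla n}W,\qquad
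\mathbf q=(\lambda_1\mathrm{Id}+\lambda_2\,n\otimes n)\nabla\vartheta,\\
\sigma^L=\alpha_1(n\cdot Dn)\,n\otimes n+\alpha_2N\otimes n+\alpha_3n\otimes N+\alpha_4D+\alpha_5Dn\otimes n+\alpha_6n\otimes Dn,\\
g=\gamma_1N+\gamma_2P_nDn,\qquad \gamma_1=\alpha_3-\alpha_2,\qquad\gamma_2=\alpha_6-\alpha_5 .
\end{gathered}
$$

The coefficients $K_i,\lambda_i,\alpha_i$ are smooth functions of $\vartheta$. Fix $\bar\vartheta>0$ and a unit vector $\bar n$. A bar on a coefficient denotes its value at $\bar\vartheta$, and we write $\mu=\bar\alpha_4$.

### 1.2. Parabolicity and the second law of thermodynamics

We assume that the temperature and director equations are parabolic at $(\bar\vartheta,\bar n)$:

$$\min\{\bar\lambda_1,\ \bar\lambda_1+\bar\lambda_2\}>0,\tag{H1}$$

$$K_*:=\min\{\bar K_1,\ \bar K_1+\bar K_3,\ \bar K_1+\bar K_2+\bar K_4\}>0.\tag{H2}$$

The second law requires the viscous dissipation

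$$\sigma^L:D+g\cdot N=\alpha_1(n\cdot Dn)^2+\alpha_4|D|^2+(\alpha_5+\alpha_6)|Dn|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot Dn+\gamma_1|N|^2$$

to be nonnegative. We assume the strict form of this condition at $(\bar\vartheta,\bar n)$: for some $\kappa>0$,

$$\sigma^L:D+g\cdot N\ge\kappa(|D|^2+|N|^2)\quad\text{for all symmetric traceless }D\text{ and all }N\perp\bar n.\tag{H3}$$

Taking $D=0$ gives $\bar\gamma_1\ge\kappa$. Taking $N=0$ and $D\ne0$ with $D\bar n=0$ gives $\mu\ge\kappa$. Conversely, if $\bar\gamma_1>0$, Young's inequality gives (H3) with $\kappa=\bar\gamma_1/2$ whenever

$$\mu\ge\frac{\bar\gamma_1}2+|\bar\alpha_1|+|\bar\alpha_5+\bar\alpha_6|+\frac{(\bar\alpha_2+\bar\alpha_3+\bar\gamma_2)^2}{2\bar\gamma_1}.\tag{2}$$

### 1.3. Well-posedness

Set

$$B_k=\dot B^{d/2-k}_{2,1}\cap\dot B^{d/2}_{2,1}\quad(k=0,1,2),\qquad B_+=\{f\in B_0:\nabla f\in B_0\}.$$

Thus $B_+$ is the space denoted by $\dot B^{d/2}_{2,1}\cap\dot B^{d/2+1}_{2,1}$ in [3]. The solution spaces of [3] have the norms

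$$
\begin{aligned}
\|f\|_{\mathfrak X_1}&=\|f\|_{L^\infty B_1}+\|\partial_tf\|_{L^1B_1}+\mu\|\Delta f\|_{L^1B_1},\\
\|f\|_{\mathfrak X_2}&=\|f\|_{L^\infty B_2}+\|\partial_tf\|_{L^1B_2}+\|\Delta f\|_{L^1B_2},\\
\|f\|_{\mathfrak X_3}&=\|f\|_{L^\infty B_+}+\|\partial_tf\|_{L^1B_+}+\|\Delta f\|_{L^1B_+},
\end{aligned}
$$

where time ranges over $\mathbb R_+$.

**Theorem 1.1.** *Assume* (H1)–(H3). *There are $\delta,C>0$ with the following property. If $\operatorname{div}u_0=0$, $|n_0|=1$ and*

$$I_0:=\|u_0\|_{B_1}+\|\vartheta_0-\bar\vartheta\|_{B_2}+\|n_0-\bar n\|_{B_+}\le\delta,$$

*then* (1) *has a global strong solution with data $(u_0,\vartheta_0,n_0)$, and*

$$\|u\|_{\mathfrak X_1}+\|\vartheta-\bar\vartheta\|_{\mathfrak X_2}+\|n-\bar n\|_{\mathfrak X_3}+\|\nabla\mathrm p\|_{L^1B_1}\le CI_0.\tag{3}$$

*It is the only solution with these data such that $(u,\vartheta-\bar\vartheta,n-\bar n)\in\mathfrak X_1\times\mathfrak X_2\times\mathfrak X_3$.*

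*The constants depend only on $d,\bar\vartheta,\kappa$ and the functions $K_i$, $\lambda_i$, $\alpha_i$ $(i\ne4)$ and $\alpha_4-\mu$. In particular, they are uniform as $\mu\to\infty$.*

**Remark 1.2.** If $I_0\le\varepsilon^4$ and $\varepsilon\le\min\{1,\delta,1/C\}$, then (3) gives the conclusion of [3, Theorem 1.6]:

$$\|u\|_{\mathfrak X_1}\le\varepsilon^2,\qquad\|\vartheta-\bar\vartheta\|_{\mathfrak X_2}+\|n-\bar n\|_{\mathfrak X_3}\le\varepsilon^3.\tag{4}$$

The standing assumptions of [3, Section 5] imply ours. Condition (H1) is stated there. The director equation is written there with $\bar\gamma_1=1$, and $\mu$ is large, so (2) gives (H3). Finally, [3] requires strong ellipticity of

$$\bar K_1\Delta+(\bar K_2+\bar K_4)(\mathrm{Id}+\bar n\otimes\bar n)\nabla\operatorname{div}+\bar K_3(\bar n\cdot\nabla)^2 .$$

Testing its symbol on a unit vector $v\perp\bar n$, at frequencies $\xi\perp\{v,\bar n\}$, $\xi=\bar n$ and $\xi=v$, gives (H2).

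The sufficient condition for ellipticity printed in [3] needs absolute values: it should read $2|\bar K_2+\bar K_4|+|\bar K_3|<\bar K_1$. The Appendix shows that (4) can fail without them.

**Remark 1.3.** The proof in [3] iterates three separate parabolic equations, with the linear coupling of $u$ and $n$ placed in the forcing. This is why it needs a large viscosity and different powers of $\varepsilon$. It then estimates the nonlinear terms and their differences one by one, and recovers $|n|=1$ at the end.

Here the coupling stays in the linear operator, where the energy identity controls it. The constraint is solved explicitly. All stresses and all terms of the director equation then have the single form (13), so one application of Leibniz' rule estimates them together with their differences.

Several ingredients come from earlier work. The functional setting is that of [3]. The director equation is substituted into the stress in [10] and [7], and maximal regularity for the coupled linearization is the strategy of [7] and [6]. The energy cancellation is classical [8, 9], and its use on dyadic blocks follows Danchin [2]. Graph coordinates are a standard device for sphere-valued maps. Beyond elementary Littlewood–Paley theory, the only result we quote is the product law (7).

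Section 2 treats the linearized system. Section 3 collects the estimates in Besov spaces, and Section 4 proves Theorem 1.1. Implicit constants in $\lesssim$ are independent of $\mu$ and of the time interval.

## 2. The energy law for the linearized system

Let $\Pi=P_{\bar n}$. We consider triples $U=(u,\omega,m)$ with $\operatorname{div}u=0$ and $m\perp\bar n$. In Section 4 we shall take $\omega=\vartheta-\bar\vartheta$ and $m=\Pi n$. Put

$$Hm=-\bar K_1\Delta m-(\bar K_2+\bar K_4)\Pi\nabla\operatorname{div}m-\bar K_3(\bar n\cdot\nabla)^2m,\qquad
\bar N=-\bar\gamma_1^{-1}(Hm+\bar\gamma_2\Pi D\bar n).$$

Let $\bar\sigma$ and $\bar g$ be $\sigma^L$ and $g$ evaluated at $(\bar\vartheta,\bar n,\bar N,D)$. Then $\bar g=-Hm$. The linearized system is $\partial_tU=\mathcal LU$, where

$$\mathcal LU=\big(\mathbb P\operatorname{div}\bar\sigma,\ \ \bar\lambda_1\Delta\omega+\bar\lambda_2(\bar n\cdot\nabla)^2\omega,\ \ \bar N+\Omega\bar n\big)$$

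and $\mathbb P$ is the Leray projector. The Fourier multiplier $\mathcal L$ preserves both constraints. It is bounded on $L^2$ functions with spectrum in a fixed annulus.

**Lemma 2.1.** *Let $U(0)\in L^2$ have spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and let $U(t)=e^{t\mathcal L}U(0)$. For $w=(u,\nabla m)$, and also for $w=\omega$,*

$$\|w(t)\|_{L^2}\lesssim e^{-c4^jt}\|w(0)\|_{L^2},$$

*with constants independent of $j$ and $\mu$, and $c>0$.*

*Proof.* For $\omega$ this follows from (H1). The symbol $H(\xi)$ is symmetric on $\bar n^\perp$. For $v\perp\bar n$ and $\xi'=\Pi\xi$,

$$
\begin{aligned}
H(\xi)v\cdot v={}&(\bar K_1+\bar K_3)(\bar n\cdot\xi)^2|v|^2+\bar K_1\big(|\xi'|^2|v|^2-(\xi'\cdot v)^2\big)\\
&+(\bar K_1+\bar K_2+\bar K_4)(\xi'\cdot v)^2\ \ge\ K_*|\xi|^2|v|^2 .
\end{aligned}
$$

Hence $\mathcal E=\int(|u|^2+Hm\cdot m)$ is equivalent to $\|(u,\nabla m)\|_{L^2}^2$, and $\|Hm\|_{L^2}\ge K_*\|\Delta m\|_{L^2}$. Since $\Omega$ is skew,

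$$\bar\sigma:\Omega=\big[(\bar\alpha_2-\bar\alpha_3)\bar N+(\bar\alpha_5-\bar\alpha_6)D\bar n\big]\cdot\Omega\bar n=-\bar g\cdot\Omega\bar n .$$

Therefore, by (H3),

$$
\begin{aligned}
\tfrac12\mathcal E'&=-\int\bar\sigma:(D+\Omega)-\int\bar g\cdot(\bar N+\Omega\bar n)\\
&=-\int(\bar\sigma:D+\bar g\cdot\bar N)\le-\kappa\|(D,\bar N)\|_{L^2}^2.
\end{aligned}\tag{5}
$$

We have $2\|D\|_{L^2}^2=\|\nabla u\|_{L^2}^2$ and $|Hm|\lesssim|\bar N|+|D|$. It follows that

$$-\mathcal E'\gtrsim\|(\nabla u,\Delta m)\|_{L^2}^2\gtrsim4^j\mathcal E,$$

which proves the lemma. ∎

## 3. Besov spaces

### 3.1. Homogeneous Besov spaces

We refer to [1, Chapter 2] for the basic theory. Let $\dot\Delta_j$ be homogeneous dyadic blocks with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and let $\dot S_j=\sum_{i<j}\dot\Delta_i$. For $s\le d/2$, the Banach space $\dot B^s_{2,1}$ consists of the tempered distributions $f=\sum_j\dot\Delta_jf$ with

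$$\|f\|_{\dot B^s_{2,1}}=\sum_j2^{js}\|\dot\Delta_jf\|_{L^2}<\infty .$$

Bernstein's inequalities give the continuous embeddings $B_2\subset B_1\subset B_0\subset C_0(\mathbb R^d)$. Together with Cauchy–Schwarz, they also give, for $f\in B_0$,

$$\|f\|_{B_+}\simeq\|\nabla f\|_{B_1},\qquad\|\nabla^2f\|_{B_k}\simeq\|\Delta f\|_{B_k},\qquad\|\nabla f\|_{B_k}^2\lesssim\|f\|_{B_k}\|\Delta f\|_{B_k}.\tag{6}$$

The paraproduct and remainder estimates [1, Theorems 2.47 and 2.52] yield the classical product law

$$\|ff'\|_{\dot B^{s+s'-d/2}_{2,1}}\lesssim\|f\|_{\dot B^s_{2,1}}\|f'\|_{\dot B^{s'}_{2,1}}\qquad(s,s'\le d/2,\ \ s+s'>0).\tag{7}$$

Since $d\ge3$, it implies

$$\|ff'\|_{B_{k+k'}}\lesssim\|f\|_{B_k}\|f'\|_{B_{k'}}\qquad(k+k'\le2).\tag{8}$$

### 3.2. Regularizing effects

Let $Y$ be the subspace of $B_1\times B_2\times B_+$ defined by $\operatorname{div}u=0$ and $m\perp\bar n$. For $0<T\le\infty$, let $X_T$ be the Banach space of $Y$-valued elements of $\mathfrak X_1\times\mathfrak X_2\times\mathfrak X_3$, with time restricted to $(0,T)$. Its elements are continuous in time with values in $Y$, because $\partial_tU\in L^1Y$.

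**Proposition 3.1.** *For $U_0\in Y$ and $F\in L^1(0,T;Y)$, the problem $\partial_tU=\mathcal LU+F$, $U(0)=U_0$, has a unique solution in $X_T$. It satisfies*

$$\|U\|_{X_T}\lesssim\|U_0\|_Y+\|F\|_{L^1Y}.$$

*Proof.* Each block $U_j=\dot\Delta_jU$ is uniquely determined by Duhamel's formula. Write $F=(F^u,F^\omega,F^m)$ and $w_j=(u_j,\nabla m_j)$. Lemma 2.1 gives

$$\|w_j\|_{L^\infty L^2}+4^j\|w_j\|_{L^1L^2}\lesssim A_j:=\|w_j(0)\|_{L^2}+\|(F^u_j,\nabla F^m_j)\|_{L^1L^2}.$$

To gain the factor $\mu$, write the first equation as

$$\partial_tu_j-\tfrac\mu2\Delta u_j=F^u_j+\dot\Delta_j\mathbb P\operatorname{div}(\bar\sigma-\mu D).$$

The tensor $\bar\sigma-\mu D$ is linear in $(\nabla u,\nabla^2m)$, with coefficients independent of $\mu$. The right-hand side therefore has $L^1L^2$ norm $\lesssim A_j$. Duhamel's formula for the heat equation now gives $\mu4^j\|u_j\|_{L^1L^2}\lesssim A_j$. The equations then give $\|\partial_tw_j\|_{L^1L^2}\lesssim A_j$.

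Sum these bounds with the weight $2^{j(d/2-1)}+2^{jd/2}$. Treat the decoupled component $\omega_j$ in the same way, with the weight $2^{j(d/2-2)}+2^{jd/2}$. The series $\sum_jU_j$ then converges absolutely in $X_T$ to a solution with the stated bound. ∎

### 3.3. Composition under smooth functions

We need the vector-valued form of [1, Theorem 2.61], and recall its proof by Meyer's telescoping argument.

**Lemma 3.2.** *Let $a\in C^\infty(\mathbb R^M)$, and let $z,z'$ lie in the unit ball of $B_0(\mathbb R^d;\mathbb R^M)$. For $k=0,1,2$,*

$$\|a(z)f\|_{B_k}\le C_a\|f\|_{B_k},\qquad\|(a(z)-a(z'))f\|_{B_k}\le C_a\|z-z'\|_{B_0}\|f\|_{B_k}.$$

*Proof.* With uniform convergence,

$$a(z)-a(0)=\sum_jb_j\cdot\dot\Delta_jz,\qquad b_j=\int_0^1\nabla a(\dot S_jz+\tau\dot\Delta_jz)\,d\tau .$$

Bernstein's inequality and the chain rule give $\|\nabla^ib_j\|_{L^\infty}\lesssim2^{ij}$ for $0\le i\le d$. Hence $\|\nabla^i(b_j\cdot\dot\Delta_jz)\|_{L^2}\lesssim2^{ij}\|\dot\Delta_jz\|_{L^2}$. The cases $i=0$ and $i=d$ yield

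$$2^{\ell d/2}\|\dot\Delta_\ell(b_j\cdot\dot\Delta_jz)\|_{L^2}\lesssim2^{-|\ell-j|d/2}\,2^{jd/2}\|\dot\Delta_jz\|_{L^2}.$$

Summing in $j$ and $\ell$ gives $\|a(z)-a(0)\|_{B_0}\lesssim\|z\|_{B_0}$. The first claim follows from (8). For the second, apply the first claim and (8) to

$$a(z)-a(z')=\int_0^1\nabla a(z'+\tau(z-z'))\cdot(z-z')\,d\tau .\qquad∎$$

## 4. Well-posedness

On the hemisphere $n\cdot\bar n>0$ we use the unknown $U=(u,\omega,m)$ given by

$$\vartheta=\bar\vartheta+\omega,\qquad n=\nu(m):=m+\sqrt{1-|m|^2}\,\bar n,\qquad m\perp\bar n .$$

The director equation in (1) says that

$$N=-\gamma_1^{-1}P_n(h+\gamma_2Dn).\tag{9}$$

We now take (9) as the definition of $N$ in $\sigma^L$ and $g$. Write $W_\vartheta=\partial_\vartheta W$, so that $\partial_\vartheta\mathcal F=-1-\ln\vartheta+W_\vartheta$. System (1) becomes

$$
\begin{cases}
\partial_tu=\mathbb P\operatorname{div}(\sigma^L+\sigma^E-u\otimes u),\\
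\partial_t\omega=\operatorname{div}\mathbf q-u\cdot\nabla\omega+\vartheta(\partial_t+u\cdot\nabla)W_\vartheta+\sigma^L:D+g\cdot N,\\
\partial_tm=\Pi(N+\Omega n)-u\cdot\nabla m .
\end{cases}\tag{10}
$$

Denote the right-hand side by $\mathcal LU+R(U)$, with $R=(R^u,R^\omega,R^m)$. Clearly $R(0)=0$.

### 4.1. The nonlinear estimate

The theorem will follow from Proposition 3.1 and the next statement.

**Proposition 4.1.** *There is $r_0>0$, independent of $T$ and $\mu$, such that*

$$\|R(U)-R(U')\|_{L^1Y}\lesssim r\,\|U-U'\|_{X_T}\qquad\text{whenever }\ \|U\|_{X_T},\|U'\|_{X_T}\le r\le r_0 .$$

To prove it, set

$$V=(u,\omega,\nabla m),\qquad z=(m,V).$$

Choose $r_0\le1$ so small that $\|U\|_{X_T}\le r_0$ implies $\|z\|_{L^\infty B_0}\le1$ and confines the values of $z$ to a closed ball on which $|m|\le\frac12$, $\vartheta\ge\bar\vartheta/2$ and $\gamma_1(\vartheta)\ge\bar\gamma_1/2$. All coefficients below are smooth near this ball, and we extend them smoothly outside it. The letters $a,b$ denote such tensor-valued functions, independent of $\mu$. Juxtaposition denotes a contraction of tensors.

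We say that an expression $f=f(U)$ has *type* $[\rho,k]$ if $f(0)=0$ and

$$\|f(U)-f(U')\|_{L^\rho B_k}\lesssim\|U-U'\|_{X_T}$$

on the ball of radius $r_0$. We call it *quadratic* of that type if the bound improves to $r\|U-U'\|_{X_T}$ on every ball of radius $r\le r_0$. The definition of $X_T$, the bound $\mu\ge\kappa$ and (6) give these types:

$$
\begin{array}{c|c|c|c|c|c|c|c}
z&V&V,\ \nabla z&\nabla V,\ \sqrt\mu\,D&\nabla\omega&\partial_tm&\partial_tV,\ \nabla^2V&\nabla^2\omega\\ \hline
[\infty,0]&[\infty,1]&[2,0]&[2,1]&[2,2]&[1,0]&[1,1]&[1,2]
\end{array}\tag{11}
$$

Indeed, the entries with $\rho=1$ or $\infty$ are read off the norm. Those of type $[2,1]$ and $[2,2]$ follow from the last inequality in (6). Those of type $[2,0]$ follow from $\|V\|_{B_0}\lesssim\|\nabla V\|_{B_1}$ and $\nabla z=(\nabla m,\nabla V)$.

**Lemma 4.2.** *Multiplication by $a(z)$ preserves types, and $a(z)-a(0)$ has type $[\infty,0]$. If $f$ and $f'$ have types $[\rho,k]$ and $[\rho',k']$, where $k+k'\le2$ and $1/\rho''=1/\rho+1/\rho'\le1$, then*

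$$a(z)ff'\ \text{ is quadratic of type }\ [\rho'',k+k'].\tag{12}$$

*Proof.* The first assertion follows from Lemma 3.2. The second follows on writing $a(z)-a(0)=b(z)z$. For (12), pass from $U$ to $U'$ one factor at a time, and apply Lemma 3.2, (8) and Hölder's inequality in time. Each of the three resulting terms contains a difference of norm $\lesssim\|U-U'\|_{X_T}$. It also contains at least one undifferenced factor $f$ or $f'$, whose norm is $\lesssim r$. ∎

### 4.2. The balances of linear and angular momentum

A *first-order expression* is one of the form

$$\Phi=a(z)\nabla V+b(z)(V\otimes V),\qquad\text{with linear part }\ \Phi_{\rm lin}=a(0)\nabla V.\tag{13}$$

These expressions are stable under sums and under multiplication by smooth functions of $z$.

**Lemma 4.3.** *Every first-order expression $\Phi$ has type $[2,1]$, and $\nabla(\Phi-\Phi_{\rm lin})$ is quadratic of type $[1,1]$. In particular, $\|\Phi\|_{L^1B_+}\lesssim\|U\|_{X_T}$.*

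*Proof.* The factors of $V\otimes V$ have types $[\infty,1]$ and $[2,0]$, so the first assertion follows from Lemma 4.2. By Leibniz' rule,

$$\nabla(\Phi-\Phi_{\rm lin})=(a(z)-a(0))\nabla^2V+\nabla z\,\big[a'(z)\nabla V+b'(z)(V\otimes V)\big]+b(z)\nabla(V\otimes V).$$

The first term is a product of types $[\infty,0]$ and $[1,1]$. The others are sums of products of types $[2,0]$ and $[2,1]$. Thus (12) applies to each of them. The last assertion follows from (6) and (11). ∎

The quantities $D$, $\Omega n$, $u\otimes u$, $u\cdot\nabla n$, $u\cdot\nabla m$ and $\Delta n$ are first-order expressions. Since $\nabla n=\nu'(m)\nabla m$ and $W$ is quadratic in $\nabla n$, we have

$$\partial_{\nabla n}W=a(m,\omega)\nabla m,\qquad\partial_nW=b(m,\omega)(\nabla m\otimes\nabla m).$$

Hence $\sigma^E$ and $h$ are first-order expressions. Here the terms $\nabla m\,\nabla\omega$ in $h$ are of the form $a(z)\nabla V$ with $a(0)=0$. By (9), the same holds for $N$, and therefore for $g$ and $\sigma^L-\mu D$.

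To identify the linear parts, note that $\nu'(0)$ is the inclusion of $\bar n^\perp$ in $\mathbb R^d$ and that

$$\partial_{\nabla n}W=K_1\nabla n+K_2(\operatorname{div}n)\mathrm{Id}+K_3(n\cdot\nabla n)\otimes n+K_4(\nabla n)^{\mathsf T}.$$

The linear parts of $P_nh$, $N$, $\Omega n$ and $\sigma^L-\mu D$ are therefore $Hm$, $\bar N$, $\Omega\bar n$ and $\bar\sigma-\mu D$. Those of $\sigma^E$, $u\otimes u$ and $u\cdot\nabla m$ vanish. Thus

$$R^u=\mathbb P\operatorname{div}(\Phi-\Phi_{\rm lin}),\qquad R^m=\Psi-\Psi_{\rm lin},$$

for the first-order expressions

$$\Phi=\sigma^L-\mu D+\sigma^E-u\otimes u,\qquad\Psi=\Pi(N+\Omega n)-u\cdot\nabla m.\tag{14}$$

Lemma 4.3 and (6) prove Proposition 4.1 for $R^u$ and $R^m$.

### 4.3. The temperature equation

We have $\mathbf q=a(m,\omega)\nabla\omega$ and $W_\vartheta=b(m,\omega)(\nabla m\otimes\nabla m)$. By the chain rule, $R^\omega$ is a finite sum of the products in the following table, multiplied by smooth functions of $z$. Here $\Phi_1,\Phi_2$ stand for first-order expressions.

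| Product | Occurs in | Types of the two factors |
|---|---|---|
| $(a(z)-a(0))\,\nabla^2\omega$ | $\operatorname{div}\mathbf q$ minus its linear part | $[\infty,0]$, $[1,2]$ |
| $\nabla z\,\nabla\omega$ and $V\,\nabla\omega$ | $\operatorname{div}\mathbf q$ and $u\cdot\nabla\omega$ | $[2,0]$, $[2,2]$ |
| $V\,\partial_tV$ and $V\,(V\partial_tm)$ | $\vartheta\,\partial_tW_\vartheta$ | $[\infty,1]$, $[1,1]$ |
| $(V\otimes V)\,\Phi_1$ | $\vartheta\,u\cdot\nabla W_\vartheta$ | $[2,1]$, $[2,1]$ |
| $\Phi_1\Phi_2$ and $(\sqrt\mu D):(\sqrt\mu D)$ | $\sigma^L:D+g\cdot N$ | $[2,1]$, $[2,1]$ |

In the third row, $V\partial_tm$ has type $[1,1]$ because its factors have types $[\infty,1]$ and $[1,0]$. By (12), every product in the table is quadratic of type $[1,2]$. This completes the proof of Proposition 4.1. ∎

### 4.4. Existence

Let $U_0=(u_0,\vartheta_0-\bar\vartheta,\Pi n_0)$. Then $\|U_0\|_Y\lesssim I_0$. For small $\delta$ we have $n_0\cdot\bar n>0$, so $n_0=\nu(\Pi n_0)$.

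Let $\mathcal T(U)$ be the solution given by Proposition 3.1 with datum $U_0$ and forcing $R(U)$. By Proposition 4.1 there is $C_0\ge1$, independent of $T$ and $\mu$, such that on the ball of radius $r\le r_0$ in $X_T$,

$$\|\mathcal T(0)\|_{X_T}\le C_0\|U_0\|_Y,\qquad\|\mathcal T(U)-\mathcal T(U')\|_{X_T}\le C_0r\|U-U'\|_{X_T}.$$

Fix $r=\min\{r_0,1/(2C_0)\}$, and take $\delta$ so small that $C_0\|U_0\|_Y\le r/4$. For every $T$, the map $\mathcal T$ is then a contraction of the closed ball of radius $r$ into itself. Its fixed point for $T=\infty$ solves (10) and satisfies

$$\|U\|_{X_\infty}\le2C_0\|U_0\|_Y\le r/2.\tag{15}$$

Put $\vartheta=\bar\vartheta+\omega>0$ and $n=\nu(m)$, so that $|n|=1$. The vector

$$\partial_tn+u\cdot\nabla n-\Omega n-N$$

is orthogonal to $n$. By the last equation of (10), it is also parallel to $\bar n$. Since $n\cdot\bar n>0$, it vanishes. Thus $N$ has the meaning given in Section 1.1, and (9) is the director equation. With $\nabla\mathrm p=(\mathrm{Id}-\mathbb P)\operatorname{div}\Phi$ and $\Phi$ as in (14), we obtain a solution of (1).

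It remains to check (3) for $n$ and $\mathrm p$. Both $n-\bar n$ and $\nabla n$ are smooth functions of $z$ vanishing at $0$, so they have type $[\infty,0]$. Moreover $\Delta n$, $\partial_tn=N+\Omega n-u\cdot\nabla n$ and $\Phi$ are first-order expressions. Lemma 4.3 and (15) therefore give (3).

### 4.5. Uniqueness

Let $(u',\vartheta',n',\mathrm p')$ be any solution in the stated class with the same data. Set $U'=(u',\vartheta'-\bar\vartheta,\Pi n')\in X_\infty$. The function $\phi(T)=\|U'\|_{X_T}$ is continuous, and $\phi(0^+)=\|U_0\|_Y\le r/4$.

Suppose that $\phi(T)\le r$. On $[0,T]$ we have $|\Pi n'|\le\frac12$, so $n'\cdot\bar n$ cannot vanish and remains positive. Hence $n'=\nu(\Pi n')$. The momentum equation and Lemma 4.3 give $\nabla\mathrm p'\in L^1(0,T;B_1)$, so $\mathbb P\nabla\mathrm p'=0$. Thus $U'$ solves (10) on $[0,T]$ and is a fixed point of $\mathcal T$ in the ball of radius $r$. It follows that $U'=U$ on $[0,T]$, and (15) gives $\phi(T)\le r/2$.

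Consequently $\phi$ takes no value in $(r/2,r]$. By continuity, $\phi(T)\le r/2$ for every $T$, and so $U'=U$ on $\mathbb R_+$. This proves Theorem 1.1. ∎

## 5. Appendix

This section justifies the last sentence of Remark 1.2 and is not used in the proof of Theorem 1.1.

The inequalities printed in [3] are $\bar K_1>0$ and $2(\bar K_2+\bar K_4)+\bar K_3<\bar K_1$. They admit the constant coefficients

$$K_1=\lambda_1=\alpha_3=1,\qquad K_3=-2,\qquad\alpha_4=\mu,$$

with all other $K_i,\lambda_i,\alpha_i$ equal to zero. We show that (4) then fails for some data with $I_0\le\varepsilon^4$, for every small $\varepsilon$ and every $\mu\ge\varepsilon^{-3}$. This is the range of viscosities used in the proof in [3].

The symbol $H(\xi)=|\xi|^2-2(\bar n\cdot\xi)^2$ is at most $-\frac12$ on a compact symmetric neighbourhood $G$ of $\{\pm\bar n\}$. Fix a nonzero Schwartz field $\psi\perp\bar n$ with spectrum in $G$. If $\psi$ is small enough, the data $(0,\bar\vartheta,\nu(\varepsilon^4\psi))$ satisfy $I_0\le\varepsilon^4$.

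A solution obeying (4) would satisfy

$$\partial_tm+Hm=f:=\Pi\Omega n-u\cdot\nabla m+(\Pi N+Hm),$$

where $N=-P_nh$ depends on $m$ alone. Lemma 4.3 does not use (H2). Together with (6) and (8), it gives

$$\|f\|_{L^1B_0}\lesssim\varepsilon^2/\mu+\varepsilon^5+\varepsilon^6\lesssim\varepsilon^5 .$$

On $G$ we have

$$\varepsilon^4\hat\psi=e^{tH(\xi)}\hat m(t)-\int_0^te^{sH(\xi)}\hat f(s)\,ds,$$

and $\hat m(t)$ is bounded in $L^2(G)$. Letting $t\to\infty$ gives $\varepsilon^4\|\psi\|_{L^2}\lesssim\varepsilon^5$, which is false for small $\varepsilon$.
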